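\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\wt}{\widetilde}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }

\title{Functional Laws for Trimmed L\'evy Processes:\\ General Limits and Their Converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

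\begin{abstract}
A fixed number of extreme jumps is deleted from each member of an arbitrary sequence of L\'evy processes, by asymmetrical, modulus or lookback trimming. We give necessary and sufficient conditions for the trimmed paths to converge in the $J_1$-topology. No domain of attraction is assumed, and the limit may have tied jumps. Convergence of the one-dimensional trimmed distributions on a suitable infinite set of times already forces functional convergence of both the trimmed and the untrimmed processes. For asymmetrical trimming one time is enough when the limit has bounded jumps. In general it is not: we construct a continuum of compound Poisson laws with the same trimmed law, and deduce that Kesten's equivalence between trimmed and untrimmed convergence fails along subsequences. An application to reinsurance is included.
\end{abstract}

\section{Introduction}\label{s1}

To trim a process is to take away a few of its most extreme jumps. The operation is modelled on the removal of outliers from a sample sum, and it raises two questions. Does a limit theorem for the process survive trimming? And can a limit theorem for the process be recovered from one for its trimmed version?

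At the level of paths, the first question was answered by Buchmann, Ipsen and Maller \cite{BIM} (hereafter ``BIM'') for a L\'evy process attracted to a stable law at small or large times. Their Theorem 3.1 gives $J_1$-convergence under three kinds of trimming. For two of these, the proof depends on the stable limit having no ties among its large jumps. Related work includes the description of subsequential limits of lightly trimmed sums by Mori \cite{Mori} and by Cs\"org\H{o}, Haeusler and Mason \cite{CHM}, and the max-sum limit theorems of Silvestrov and Teugels \cite{ST}. Later papers treat ratios of the trimmed process to its jumps \cite{IKM} and trimming numbers tending to infinity \cite{IMR}.

The second question is harder. For sums of i.i.d.\ variables, Maller \cite{Maller} and Mori \cite{Mori} dealt with normal limits. Kesten \cite{Kesten} then proved that the normed and centred trimmed sums converge if and only if the untrimmed sums do. Fan \cite{FanN,FanS} obtained the analogue for L\'evy processes as $t\downarrow0$. The general converses of Kesten and Fan assume convergence along the \emph{whole} time scale, which makes the limit stable. For subsequences or triangular arrays any infinitely divisible limit can occur, and one has to decide whether a trimmed law determines the untrimmed one. As far as we know, this has not been settled. A similar uniqueness problem, for heavier trimming, arises in Griffin and Pruitt \cite{GP}.

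Here we treat both questions for arbitrary sequences of L\'evy processes. Our main result, Theorem \ref{main}, replaces the sufficient condition of BIM by a necessary and sufficient one. It also shows that functional convergence can be read off from one-dimensional distributions. Theorem \ref{single} shows that the single-time converse of Kesten and Fan is false in this generality, but true for asymmetrical trimming when the limit has bounded jumps.

Section \ref{s2} sets up the trimmers and states when a trimmed process identifies the original one. The limit theorems are stated in Section \ref{s3}. Proofs for these two sections are in Sections \ref{s4} and \ref{s5}, respectively. Section \ref{s6} returns to the reinsurance problem of BIM.

\section{Trimming by Rank}\label{s2}

Let $\DD=\DD([0,1],\mathbb R)$ carry the $J_1$-topology, and write $\|\cdot\|$ for the supremum norm. Let $X$ be a real L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$ and $\EE e^{\rmi\theta X_t}=e^{t\Psi(\theta)}$. For $x>0$ put $\pibar^+(x)=\Pi(x,\infty)$, $\pibar^-(x)=\Pi(-\infty,-x)$ and $\pibar=\pibar^++\pibar^-$. We say that $\Pi$ has \emph{opposite atoms} if $\Pi\{a\}\Pi\{-a\}>0$ for some $a>0$.

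\subsection{Three Trimmers}

The following processes are those of BIM. Whenever there are too few jumps of the required kind, all of them are deleted.
\begin{itemize}
\item \emph{Asymmetrical trimming} ($r,s\ge0$). To get ${}^{(r,s)}X_t$, delete from $X_t$ the $r$ largest positive jumps and the $s$ most negative jumps in $[0,t]$.
\item \emph{Modulus trimming} ($r\ge1$). To get ${}^{(r)}\wt X_t$, delete the $r$ jumps of largest modulus in $[0,t]$.
\item \emph{Lookback trimming} ($r\ge1$). To get ${}^{(r)}X^R_\tau$, $0\le\tau\le1$, find the $r$ largest positive jumps in $[0,1]$ and delete those that have occurred by time $\tau$.
\end{itemize}
Ties matter in the last two definitions. We give each jump an independent uniform label, once and for all, and break ties by label. This produces c\`adl\`ag paths. BIM break ties by order of occurrence; their rules are covered by Theorem \ref{main}(iii).

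\subsection{Ranked Jumps and Sign Functions}\label{ranks}

We use the inverse L\'evy measure representation, in the form given by Buchmann, Fan and Maller \cite[Section 2]{BFM}; see also \cite{LWZ,Mori}. Let
\[
q(u)=\inf\{x>0:\pibar(x)\le u\},\qquad u>0,
\]
and define $q^\pm$ from $\pibar^\pm$ in the same way. Then $q(u)>x$ if and only if $u<\pibar(x)$, and $q(u)\downarrow0$ as $u\to\infty$.

Given a measurable $p:(0,\infty)\to[0,1]$, a \emph{family} with parameters $(q,p)$ is a Poisson process of points $(\tau_i,u_i)$ with Lebesgue intensity on $(0,\infty)^2$, together with conditionally independent marks $\xi_i$. The mark is $q(u_i)$ with probability $p(u_i)$, and $-q(u_i)$ otherwise. The point stands for a jump of size $\xi_i$ at time $\tau_i$, and is void if $\xi_i=0$. We call $u_i$ its \emph{rank}. Small ranks correspond to large jumps.

The positive and negative jumps of $X$ can be realised as independent families with parameters $(q^+,1)$ and $(q^-,0)$. Alternatively, all the jumps can be realised as one family $(q,p)$, where $p$ is any \emph{sign function} for $X$, meaning that
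\begin{equation}\label{sign}
\int_0^{\pibar(x)}p(u)\,\rmd u=\pibar^+(x),\qquad x>0.
\end{equation}
Only the values of $p$ on $\{q>0\}=(0,\pibar(0+))$ matter. There, \eqref{sign} determines $p$ a.e., except on the intervals $(\pibar(a),\pibar(a-))$. On such an interval it says only that $p$ has integral $\Pi\{a\}$. So the sign function is unique if $\Pi$ has no opposite atoms.

The \emph{standard} sign function is the one that is constant on each of these intervals. With this choice, the position of a rank within its interval serves as the uniform label. Each trimmer then deletes the points of lowest rank from the families it uses: the positive and the negative family for asymmetrical trimming, the positive family for lookback trimming, and $(q,p)$ for modulus trimming. Other sign functions arise in limits. We write ${}^{(r)}\wt X^{p}$ for the result of deleting, at each time $t$, the $r$ lowest ranks of the family $(q,p)$ in $[0,t]$. This is modulus trimming with a biased choice between $a$ and $-a$.

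For $v>0$, let $X^{[v]}$ be $X$ with all jumps of rank at most $v$ removed from the families in use. It is a L\'evy process, independent of the removed points. When one family is in use, its exponent is
\begin{equation}\label{psiv}
\Psi_v(\theta)=\Psi(\theta)+\int_0^v(1-\chi_u(\theta))\,\rmd u,
\end{equation}
where $\chi_u$ is the characteristic function of a mark of rank $u$. For two families there are two such integrals. Since $\chi_u(\theta)\to1$ as $u\to\infty$, we have $\Psi_v(\theta)=o(v)$ as $v\to\infty$.

The $r$th lowest rank of a family in $[0,t]$ has the gamma density $t^rv^{r-1}e^{-tv}/(r-1)!$. Given that it equals $v$, the points of higher rank are still Poisson. Therefore
\begin{align}
\EE\exp\big(\rmi\theta\,{}^{(r)}\wt X^p_t\big)&=\frac{t^r}{(r-1)!}\int_0^\infty v^{r-1}e^{-t(v-\Psi_v(\theta))}\,\rmd v,\label{cfm}\\
\EE\exp\big(\rmi\theta\,{}^{(r)}X^R_\tau\big)&=\frac1{(r-1)!}\int_0^\infty v^{r-1}e^{-v+\tau\Psi_v(\theta)}\,\rmd v,\label{cfl}\\
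\EE\exp\big(\rmi\theta\,{}^{(r,s)}X_t\big)&=e^{t\Psi(\theta)}M^+_r(t,\theta)M^-_s(t,\theta).\label{cfa}
\end{align}
Here $\Psi_v$ refers to the family $(q,p)$ in \eqref{cfm} and to the positive family in \eqref{cfl}. In \eqref{cfa}, $M_0^\pm=1$ and
\[
M_r^\pm(t,\theta)=\frac{t^r}{(r-1)!}\int_0^\infty v^{r-1}\exp\Big(-t\int_0^ve^{\pm\rmi\theta q^\pm(u)}\rmd u\Big)\rmd v,\qquad r\ge1.
\]
By the $o(v)$ estimate, for fixed real $\theta$ the right sides of \eqref{cfm} and \eqref{cfa} are analytic in $\{\operatorname{Re}t>0\}$, and that of \eqref{cfl} is entire in $\tau$.

\subsection{What a Trimmed Process Determines}

Call $T\subseteq(0,1]$ \emph{rich} if it is infinite and, in the case of modulus trimming, has a limit point other than $0$. The next two theorems are proved in Section \ref{s4}.

\begin{theorem}\label{ident}
Let $Y$ and $Y'$ be L\'evy processes.

{\rm(i)} Let $Z$ and $Z'$ be obtained from them by the same trimmer, with arbitrary sign functions $p$ and $p'$ in the modulus case. If $Z_\tau\eqdr Z'_\tau$ for each $\tau$ in a rich set, then $Y\eqdr Y'$. In the modulus case, also $p=p'$ a.e.\ on $\{q>0\}$.

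{\rm(ii)} If $Y$ has bounded jumps and ${}^{(r,s)}Y_1\eqdr{}^{(r,s)}Y'_1$, then $Y\eqdr Y'$.
\end{theorem}

Bounded jumps cannot be replaced in (ii) by finiteness of a moment of any fixed order.

\begin{theorem}\label{nonid}
Let $r\ge1$, $s\ge0$ and $\alpha>0$.

{\rm(i)} There are integer-valued compound Poisson processes $Y^\eta$, $|\eta|<\eta_0$, with pairwise distinct L\'evy measures, such that the law of ${}^{(r,s)}Y^\eta_1$ does not depend on $\eta$. They have finite moments of all orders less than $\alpha$, and each L\'evy measure charges $1$ and $-1$.

{\rm(ii)} There is an integer-valued compound Poisson process $Y$, whose L\'evy measure charges $1$ and $-1$ and is not symmetric, with the following property. If the $r$ jumps of largest modulus are deleted from $Y_1$, with $j>0$ always deleted in preference to $-j$, then the result has a symmetric law.
\end{theorem}

\section{Functional Laws for Sequences of L\'evy Processes}\label{s3}

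Let $(X^n)$ be any sequence of L\'evy processes, with L\'evy measures $\Pi_n$ and standard sign functions $p_n$. Centring and norming are absorbed into $X^n$. The setting of BIM corresponds to
\begin{equation}\label{scaled}
X^n_\tau=(X_{t_n\tau}-\tau a_{t_n})/b_{t_n},\qquad t_n\to0\ \text{ or }\ t_n\to\infty,
\end{equation}
with a stable limit. Consider the conditions
\begin{itemize}
\item[(A)] $X^n_1\todr Y_1$ for some L\'evy process $Y$;
\item[(S)] $\int_0^vp_n(u)\,\rmd u$ converges for every $v<\pibar_Y(0+)$.
\end{itemize}
Condition (S) says that $p_n$ has a weak$^*$ limit $p$ in $L^\infty(0,\pibar_Y(0+))$.

\begin{theorem}\label{main}
Let $Z^n$ be ${}^{(r,s)}X^n$, ${}^{(r)}X^{n,R}$ or ${}^{(r)}\wt X^n$, and let $T$ be any rich set.

{\rm(i)} The following are equivalent:
\begin{itemize}
\item[\rm(a)] {\rm(A)} holds, together with {\rm(S)} in the modulus case;
\item[\rm(b)] $Z^n$ converges in distribution in $\DD$;
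\item[\rm(c)] for each $\tau\in T$, the real random variables $Z^n_\tau$ converge in distribution.
\end{itemize}
The limit in {\rm(b)} is then ${}^{(r,s)}Y$, ${}^{(r)}Y^R$ or ${}^{(r)}\wt Y^p$, respectively.

{\rm(ii)} If {\rm(A)} holds and $\Pi_Y$ has no opposite atoms, then {\rm(S)} holds and ${}^{(r)}\wt X^n\todr{}^{(r)}\wt Y$ in $\DD$.

{\rm(iii)} Suppose {\rm(A)} holds. Suppose also that $\Pi_Y$ has no positive atoms in the lookback case, and no opposite atoms in the modulus case. Then $Z^n$ has the same limit in $\DD$ under every tie-breaking rule that gives c\`adl\`ag paths.
\end{theorem}

Nothing is assumed in (c) about the form of the limit laws, or about joint distributions. The next theorem describes what happens when $T$ is a single point.

\begin{theorem}\label{single}
{\rm(i)} Suppose ${}^{(r,s)}X^n_1\todr{}^{(r,s)}Y_1$, where $Y$ is a L\'evy process with bounded jumps. Then $X^n\todr Y$ and ${}^{(r,s)}X^n\todr{}^{(r,s)}Y$ in $\DD$.

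{\rm(ii)} Let $r\ge1$ and $s\ge0$, and fix either asymmetrical or modulus trimming. There are a L\'evy process $X$, whose trimmed version we denote by $Z$, and sequences $t_n\uparrow\infty$, $b_n>0$, such that
\begin{itemize}
\item $Z_{t_n}/b_n$ converges in distribution to a nondegenerate limit;
\item for no constants $a_n$ and $c_n>0$ does $(X_{t_n}-a_n)/c_n$ converge in distribution to a nondegenerate limit.
\end{itemize}
The same is true with $t_n\downarrow0$, and for the partial sums of an i.i.d.\ sequence along a subsequence of the integers.
\end{theorem}

\begin{remark}
(i) Stable L\'evy measures have no atoms, so Theorem 3.1 of BIM follows by applying Theorem \ref{main} to \eqref{scaled}. Their infinite activity assumptions are not needed.

(ii) Condition (S) is a real restriction. Let $N$ and $N'$ be independent unit Poisson processes and put $X^n=(1+(-1)^n/n)N-N'$, $n\ge2$. Then (A) holds, but $\int_0^1p_n$ alternates between $1$ and $0$.

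(iii) Theorem \ref{main} does not contain the single-time converses of \cite{Kesten,FanS}. Theorem \ref{single}(ii) shows that no theorem for general sequences can. The Gaussian case of Theorem \ref{single}(i) corresponds to the converses in \cite{Mori,FanN}.

(iv) We do not know whether a finite set of two or more times can replace $T$ in Theorem \ref{main}.
\end{remark}

\section{Proofs for Section \ref{s2}}\label{s4}

We use primes for quantities attached to $Y'$. Constants $C$ may change from line to line. If $V$ is a L\'evy process with jumps bounded by $K$, the L\'evy--Khintchine formula shows that its exponent is entire and satisfies
\begin{equation}\label{bdd}
|\Psi_V(\theta)|\le C(1+|\theta|^2)e^{K|\theta|},\qquad\theta\in\mathbb C.
\end{equation}

\pf{Theorem \ref{ident}(i), asymmetrical trimming}
We first show that, at each continuity point $x>0$ of $\pibar^+$,
\begin{equation}\label{small}
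\lim_{t\downarrow0}t^{-r-1}\PP\big({}^{(r,s)}Y_t>x\big)=\pibar^+(x)^{r+1}/(r+1)!.
\end{equation}
Take $0<\delta<x/3$ and $\eps=\delta/(2(r+s+2))$. Write $Y=V+J$, where $J$ is the sum of the jumps of modulus greater than $\eps$. Put $\lambda=\log(1/t)/(2\eps)$. By \eqref{bdd}, $\EE e^{\pm\lambda V_t}\to1$ as $t\downarrow0$, so
\[
\PP(|V_t|>\delta)=O(e^{-\lambda\delta})=O(t^{r+2}).
\]
Also $|{}^{(r,s)}Y_t-V_t-{}^{(r,s)}J_t|\le(r+s)\eps\le\delta$.

For $y>\eps$, the event $\{{}^{(r,s)}J_t>y\}$ requires at least $r+1$ positive jumps of $J$. The probability that $J$ has $r+2$ or more jumps by time $t$ is $O(t^{r+2})$. If it has exactly $r+1$, the event occurs precisely when all of them exceed $y$. Thus
\[
\PP\big({}^{(r,s)}J_t>y\big)=(t\pibar^+(y))^{r+1}/(r+1)!+O(t^{r+2}).
\]
Taking $y=x\pm2\delta$ and then $\delta\downarrow0$ gives \eqref{small}.

If the rich set has a positive limit point, then analyticity of \eqref{cfa} gives $Z_t\eqdr Z'_t$ for all $t>0$. Otherwise it accumulates at $0$. In either case the laws agree along a sequence $t\downarrow0$. Applying \eqref{small} to $Y,Y'$ and to $-Y,-Y'$ gives $\Pi=\Pi'$.

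The factors $M^\pm$ in \eqref{cfa} are now the same for both processes, and they do not vanish near $\theta=0$. So $\Psi=\Psi'$ near $0$. Since $\Psi-\Psi'=\rmi(\gamma-\gamma')\theta-(\sigma^2-\sigma'^2)\theta^2/2$, the triplets agree. \halmos

\pf{Theorem \ref{ident}(i), lookback trimming}
The entire functions \eqref{cfl} for $Y$ and $Y'$ agree on a bounded infinite set, hence everywhere. Let $\Gamma_r$ be a Gamma$(r,1)$ variable. The derivative of \eqref{cfl} at $\tau=0$ is
\begin{equation}\label{thin}
\Psi(\theta)+\int_0^\infty\big(1-e^{\rmi\theta q^+(u)}\big)\PP(\Gamma_r>u)\,\rmd u.
\end{equation}
This is the exponent of the L\'evy process obtained from $Y$ by deleting each positive jump of rank $u$ independently with probability $\PP(\Gamma_r>u)$. Its L\'evy measure has positive tail $\int_0^{\pibar^+(x)}\PP(\Gamma_r\le u)\,\rmd u$, which is a strictly increasing function of $\pibar^+(x)$. By uniqueness of the L\'evy--Khintchine representation, \eqref{thin} determines $\pibar^+$. It therefore determines $q^+$, and then $\Psi$. \halmos

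\pf{Theorem \ref{ident}(i), modulus trimming}
We adapt the Post--Widder inversion formula for Laplace transforms \cite{Widder}, letting $\theta$ tend to $0$ as the order of differentiation grows.

Put $z_v=v-\Psi_v(\theta)$ and $z'_v=v-\Psi'_v(\theta)$. By \eqref{cfm} and analyticity,
\[
\int_0^\infty v^{r-1}\big(e^{-tz_v}-e^{-tz'_v}\big)\rmd v=0,\qquad t>0,\ \theta\in\mathbb R.
\]
Differentiating in $t$ shows that $\int_0^\infty v^{r-1}(h(z_v)-h(z'_v))\,\rmd v=0$ whenever $h(z)$ is a polynomial times $e^{-tz}$. For $w>0$ and $N\in\mathbb N$, the function
\[
k_N(z)=\frac{(N/w)^{N+1}}{N!}\,z^Ne^{-Nz/w}
\]
has a primitive of this form. Writing $D_v=\Psi_v-\Psi'_v$, we obtain
\begin{equation}\label{PW}
\int_0^\infty v^{r-1}D_v(\theta)\int_0^1k_N\big(\lambda z_v+(1-\lambda)z'_v\big)\,\rmd\lambda\,\rmd v=0.
\end{equation}

The jumps of $Y^{[v]}$ are bounded by $q(v)$, so $\Psi_v$ is entire, and so is $\Psi'_v$. Write $D_v(\theta)=\sum_{k\ge1}d_k(v)\theta^k$. For $v\ge\delta>0$ and complex $\theta$,
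\[
\Psi_v(\theta)=\Psi_\delta(\theta)+\int_\delta^v(1-\chi_u(\theta))\,\rmd u,\qquad|\chi_u(\theta)|\le e^{q(\delta)|\theta|}.
\]
The same holds for $\Psi'_v$. By Cauchy's estimates, each $d_k$ is continuous on $(0,\infty)$, and there is a constant $C$, depending on $\delta$, with
\begin{equation}\label{cauchy}
|d_k(v)|\le Cv,\qquad|\Psi_v(\theta)|+|\Psi'_v(\theta)|\le Cv|\theta|\qquad(k\ge1,\ v\ge\delta,\ |\theta|\le1/2).
\end{equation}

Suppose that some $d_k$ is not identically zero, and let $j$ be the least such index. Choose $w$ with $d_j(w)\ne0$. Put $\delta=w/40$ and $\theta=N^{-2}$, and split \eqref{PW} at $v=\delta$. Let $z$ denote the argument of $k_N$ there.

For $v\le\delta$ and large $N$, \eqref{psiv} gives $|\Psi_v(\theta)|\le|\Psi(\theta)|+2v\le3\delta$, and likewise for $\Psi'_v$. Hence $|z|\le w/10$. Since $N^N/N!\le e^N$,
\[
|k_N(z)|\le(N/w)\big(e^{1.1}/10\big)^N\le(N/w)2^{-N}.
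\]
So this range contributes $o(\theta^j)$ to \eqref{PW}.

For $v>\delta$, \eqref{cauchy} gives $z=v(1+\zeta)$ with $|\zeta|\le CN^{-2}$. Uniformly in $v$ and $\lambda$, for large $N$,
\[
k_N(z)=k_N(v)(1+\zeta)^Ne^{-Nv\zeta/w}=k_N(v)\big(1+O(N^{-1}e^{v/2})\big).
\]
Also $D_v(\theta)=\theta^j(d_j(v)+O(vN^{-2}))$. On $(0,\infty)$, $k_N$ is a gamma density converging weakly to the point mass at $w$, and $\int_0^\infty e^vk_N(v)\,\rmd v=(1-w/N)^{-N-1}$ stays bounded. So this range contributes $\theta^j(w^{r-1}d_j(w)+o(1))$. This contradicts \eqref{PW}.

Hence $\Psi_v=\Psi'_v$ for all $v>0$. Letting $v\downarrow0$ gives $\Psi=\Psi'$, so $q=q'$. Differentiating \eqref{psiv} in $v$ now gives $(p(u)-p'(u))\sin(\theta q(u))=0$ for a.e.\ $u$ and all rational $\theta$. Thus $p=p'$ a.e.\ on $\{q>0\}$. \halmos

\pf{Theorem \ref{ident}(ii)}
Let $K$ bound the jumps of $Y$. Then $|{}^{(r,s)}Y_1-Y_1|\le(r+s)K$, so by \eqref{bdd}
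\begin{equation}\label{mgf}
\log\EE\exp\big(\lambda\,{}^{(r,s)}Y_1\big)\le C(1+\lambda^2)e^{K|\lambda|},\qquad\lambda\in\mathbb R.
\end{equation}
Fix $v>0$. Consider the event that the positive and negative families of $Y'$ have exactly $r$ and $s$ points, respectively, in $[0,1]\times(0,v]$. It has positive probability and is independent of $Y'^{[v]}$, and on it ${}^{(r,s)}Y'_1=Y_1'^{[v]}$. So $Y_1'^{[v]}$ also satisfies \eqref{mgf}, with a different constant.

If the L\'evy measure of $Y'^{[v]}$ charged $(L,\infty)$ for some $L>K$, its cumulant function would grow at least like a multiple of $e^{L\lambda}$ as $\lambda\to\infty$. This is impossible, and the same applies to negative jumps. Letting $v\downarrow0$, we see that the jumps of $Y'$ are bounded by $K$.

It follows that $\Psi$ and $\Psi'$ are entire of exponential type. The factors $M^\pm(1,\theta)$ are entire too, because $q^\pm$ are bounded and tend to $0$. So the two expressions \eqref{cfa} at $t=1$ agree for all complex $\theta$.

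For imaginary $\theta$, the numbers $e^{\pm\rmi\theta q^\pm(u)}$ lie in $[e^{-K|\theta|},e^{K|\theta|}]$. Hence $M_r^+$ and $M_s^-$ are positive, with $|\log M_r^+|\le rK|\theta|$ and $|\log M_s^-|\le sK|\theta|$. As $\Psi$ and $\Psi'$ are real on the imaginary axis, we get $|\Psi-\Psi'|\le2(r+s)K|\theta|$ there. On the real axis, $|\Psi-\Psi'|\le C(1+\theta^2)$.

Subtract from $\Psi-\Psi'$ its linear Taylor term and divide by $\theta^2$. The result is entire, of exponential type, and bounded on both axes. By the Phragm\'en--Lindel\"of theorem in each quadrant it is bounded, hence constant. So the third derivative of $\Psi-\Psi'$ vanishes, which means that $x^3(\Pi-\Pi')(\rmd x)$ has zero Fourier transform. Thus $\Pi=\Pi'$, and the triplets agree as in the asymmetrical case of part (i). \halmos

For Theorem \ref{nonid} we need to know that certain trimmed laws can be perturbed freely. Let $(x_k)_{k\ge1}$ be one of the lists
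\[
A_1=(1,2,3,\dots),\qquad A_2=(2,3,4,\dots),\qquad A_\pm=(-1,1,-2,2,\dots).
\]
In each case $k/2\le|x_k|\le2k$. Given a positive summable sequence $\pi$, take independent Poisson$(\pi_k)$ numbers of jumps of size $x_k$. Delete the $r$ jumps with the largest indices, and let $S$ be the sum of the rest. Put
\[
H(\pi)=\big(\PP(S=x_k)\big)_{k\ge1}.
\]
Let $B_b$ be the Banach space of real sequences with norm $\sup_kk^b|a_k|$. We write $\bar a_k=\sum_{j\ge k}a_j$.

\begin{lemma}\label{open}
Let $r\ge0$, $\alpha>0$, $\beta=1+(r+1)\alpha$ and $\nu_k=\lceil k/2\rceil^{-\beta}$. For all small $\eps>0$ there is a positive $\pi^\eps\in B_{1+\alpha}$, of total mass $O(\eps)$, with $H(\pi^\eps)=\eps^{r+1}\nu/(r+1)!$. Moreover, every sequence in some $B_\beta$-neighbourhood of $H(\pi^\eps)$ equals $H(\pi)$ for a positive $\pi\in B_{1+\alpha}$.
\end{lemma}

\pf{Lemma \ref{open}}
For $N>r$, let $\Phi_N(\pi^1,\dots,\pi^N)_k$ be the sum of $\pi^1_{k_1}\cdots\pi^N_{k_N}$ over all $(k_1,\dots,k_N)$ for which the trimmed sum of $x_{k_1},\dots,x_{k_N}$ is $x_k$. Write $\Phi_N(\pi)=\Phi_N(\pi,\dots,\pi)$. Then
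\[
H(\pi)=e^{-\bar\pi_1}\sum_{N>r}\Phi_N(\pi)/N!.
\]
We bound $\Phi_N$ as a multilinear map from $B_{1+\alpha}^N$ to $B_\beta$. Suppose $|\pi^i_k|\le k^{-1-\alpha}$ for all $i$ and $k$. Put $c=1+1/\alpha$, so that $\sum_{j\ge l}j^{-1-\alpha}\le cl^{-\alpha}$.

There are at most $N^{r+1}$ choices for the positions of the $r$ deleted terms and of a surviving term with largest index, $l$ say. Given the other $N-r-1$ surviving indices, at most one value of $l$ makes the trimmed sum equal to $x_k$. This value satisfies $l\ge k/(4N)$, since $k/2\le|x_k|\le2Nl$. The term with index $l$ and the sum over the deleted indices together contribute at most $l^{-1-\alpha}(cl^{-\alpha})^r=c^rl^{-\beta}$. Summing over the other indices gives
\[
|\Phi_N(\pi^1,\dots,\pi^N)_k|\le N^{r+1}(4N)^\beta c^{N-1}k^{-\beta}.
\]
Consequently
\[
G(\eps,\pi)=e^{-\eps\bar\pi_1}\sum_{N>r}\frac{(r+1)!}{N!}\,\eps^{N-r-1}\Phi_N(\pi)
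\]
is a $C^1$ map from $\mathbb R\times B_{1+\alpha}$ to $B_\beta$. For positive $\eps$ and $\pi$ we have $H(\eps\pi)=\eps^{r+1}G(\eps,\pi)/(r+1)!$. When there are $r+1$ jumps only the lowest index survives, so
\[
G(0,\pi)_k=\bar\pi_k^{\,r+1}-\bar\pi_{k+1}^{\,r+1}.
\]

Put $U_k=\bar\nu_k^{1/(r+1)}$ and $\pi^*_k=U_k-U_{k+1}$. Then $G(0,\pi^*)=\nu$ and $U_k\asymp k^{-\alpha}$. By the mean value theorem, $\pi_k^*\asymp\nu_kU_k^{-r}\asymp k^{-1-\alpha}$. So $\pi^*$ is an interior point of the positive cone of $B_{1+\alpha}$.

The derivative of $G(0,\cdot)$ at $\pi^*$ sends $a$ to the sequence $b$ with $\bar b_k=(r+1)U_k^r\bar a_k$. Given $b\in B_\beta$, the unique solution is
\[
(r+1)a_k=b_kU_k^{-r}+\big(U_k^{-r}-U_{k+1}^{-r}\big)\bar b_{k+1}.
\]
Here $|U_k^{-r}-U_{k+1}^{-r}|\le r\pi_k^*U_{k+1}^{-r-1}$ and $\bar b_{k+1}=O(k^{-(r+1)\alpha})$. So both terms are $O(k^{-1-\alpha})$, and the derivative is an isomorphism.

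By the implicit function theorem, for $(\eps,\nu')$ near $(0,\nu)$ the equation $G(\eps,\pi)=\nu'$ has a solution $\pi(\eps,\nu')$ near $\pi^*$, which is therefore positive. Take $\pi^\eps=\eps\pi(\eps,\nu)$, and vary $\nu'$ to obtain the neighbourhood. \halmos

\pf{Theorem \ref{nonid}(i)}
The idea, familiar from Wiener--Hopf factorisation, is to multiply one factor of a product by a rational function and divide the other factor by it. This is possible here because trimming creates zeros in the generating function of the positive part.

For $b>1$, let $\mathcal A_b$ be the space of power series whose coefficients are $O(n^{-b})$, with norm $\sup_n(1+n)^b|a_n|$. Multiplication is continuous on $\mathcal A_b$, and $\mathcal A_b$ contains all functions analytic near the closed unit disc. If $F=\sum a_nz^n\in\mathcal A_b$ vanishes at $z_0$ with $|z_0|<1$, then $F(z)/(z-z_0)\in\mathcal A_b$, because its $n$th coefficient is $\sum_{j\ge0}a_{n+1+j}z_0^j$.

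\emph{Step 1: zeros.} Let $L$ be Poisson$(m)$ and $f_*(z)=\EE z^{(L-r)^+}$. As $m\to\infty$,
\[
e^m(\zeta/m)^rf_*(\zeta/m)=\zeta^r\sum_{j<r}\frac{m^{j-r}}{j!}+\sum_{j\ge r}\frac{\zeta^j}{j!}
\longrightarrow e_r(\zeta):=e^\zeta-\sum_{j<r}\frac{\zeta^j}{j!},
\]
locally uniformly. The function $e_r$ has infinitely many zeros. Otherwise, by Hadamard's theorem, it would be a polynomial times $e^{a\zeta}$. Its growth at $+\infty$ would force $\operatorname{Re}a=1$, so it would tend to $0$ at $-\infty$, which is false for $r\ge1$. By Taylor's theorem, $0$ is its only real zero. By conjugation and Hurwitz's theorem, we can therefore fix $m$ so that $f_*$ has two distinct zeros in the open upper half of the unit disc.

\emph{Step 2: positive jumps.} Take $L$ jumps of size $1$ and, independently, jumps on the list $A_2$ with intensities $\pi$. Let $N$ be the number of the latter. Put $\widehat H_\pi(z)=\sum_kH(\pi)_kz^{k+1}$. After the $r$ largest jumps are deleted, the sum has generating function
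\begin{equation}\label{fpi}
f_\pi(z)=\EE\big[z^{(L+N-r)^+};N\le r\big]+e^{m(z-1)}\widehat H_\pi(z).
\end{equation}
The first term is entire and depends on $\pi$ only through its total mass. That mass is determined by $\widehat H_\pi(1)=\PP(N>r)$.

Take $\pi=\pi^\eps$ from Lemma \ref{open} and write $f=f_{\pi^\eps}\in\mathcal A_\beta$. On the unit disc, $|f-f_*|\le2\PP(N>0)=O(\eps)$. So we can fix $\eps$ such that $f$ has distinct zeros $z_1,z_2$ in the open upper half-disc. Define
\[
Q(z)=\prod_{i=1}^2(z-z_i)(z-\bar z_i),\qquad R_\eta(z)=1+\eta\,\frac{z^2(z-1)}{Q(z)},
\]
and
\[
h(z)=e^{-m(z-1)}z^2(z-1)f(z)/Q(z).
\]
Then $h\in\mathcal A_\beta$ has real coefficients, is divisible by $z^2$, and satisfies $h(1)=0$. For small real $\eta$, Lemma \ref{open} gives a positive $\pi(\eta)\in B_{1+\alpha}$ with $\widehat H_{\pi(\eta)}=\widehat H_{\pi^\eps}+\eta h$. Since $h(1)=0$, $\pi(\eta)$ has the same total mass as $\pi^\eps$. So \eqref{fpi} gives
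\[
f_{\pi(\eta)}=f+\eta e^{m(z-1)}h=fR_\eta.
\]

\emph{Step 3: negative jumps.} Apply Lemma \ref{open} to the list $A_1$, with $s$ in place of $r$ and $\beta'=1+(s+1)\alpha$ in place of $\beta$. Fix one of the resulting intensities, and let $g\in\mathcal A_{\beta'}$ be the generating function of its $s$-trimmed sum. We have
\[
R_\eta(1/w)=1+\eta\,\frac{w(1-w)}{\prod_{i=1}^2(1-z_iw)(1-\bar z_iw)},
\]
which is analytic near the closed unit disc. Hence $g_\eta(w):=g(w)/R_\eta(1/w)$ has real coefficients, tends to $g$ in $\mathcal A_{\beta'}$ as $\eta\to0$, and satisfies $g_\eta(1)=1$.

For small $\eta$, the lemma gives a positive $\rho(\eta)\in B_{1+\alpha}$ whose $s$-trimmed sum has the coefficients of $g_\eta$ as its probabilities at $1,2,\ldots$. The constant terms agree as well, since both sets of coefficients sum to $1$. So this trimmed sum has generating function $g_\eta$.

\emph{Step 4.} Let $Y^\eta$ be compound Poisson with L\'evy measure
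\[
m\delta_1+\sum_{k\ge1}\pi(\eta)_k\delta_{k+1}+\sum_{k\ge1}\rho(\eta)_k\delta_{-k}.
\]
For $|z|=1$,
\[
\EE z^{{}^{(r,s)}Y_1^\eta}=f(z)R_\eta(z)\,g_\eta(1/z)=f(z)g(1/z),
\]
which does not depend on $\eta$. The L\'evy measures are distinct because the functions $fR_\eta$ are. The moment assertion holds because $\pi(\eta),\rho(\eta)\in B_{1+\alpha}$. \halmos

\pf{Theorem \ref{nonid}(ii)}
Apply Lemma \ref{open} to the list $A_\pm$, and let $Y$ have jump intensities $\pi^\eps$. Since $\nu_{2j-1}=\nu_{2j}$, the trimmed sum $S$ is symmetric.

Let $S'$ be the trimmed sum of the same jumps when $-j$ is deleted in preference to $j$. Then $S'\ge S$. The inequality is strict when there are exactly $r+1$ jumps, all of modulus $1$ and not all of one sign, and this has positive probability. So $S'$ and $S$ have different laws. If the L\'evy measure were symmetric, reflection would give $S'\eqdr-S\eqdr S$, a contradiction. \halmos

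\section{Proofs for Section \ref{s3}}\label{s5}

We use the classical limit theory for L\'evy processes \cite[Theorems 15.14 and 15.17]{Kall}. A weak limit of infinitely divisible laws is infinitely divisible. Condition (A) is equivalent to pointwise convergence of the exponents to that of $Y$, and also to $X^n\todr Y$ in $\DD$. It implies $\pibar_n^\pm\to\pibar_Y^\pm$ at continuity points. Taking inverses, $q_n\to q$ and $q_n^\pm\to q^\pm$ at continuity points, where $q,q^\pm$ belong to $Y$.

\begin{lemma}\label{forward}
Assume {\rm(A)}. In the modulus case assume also that $p_n\to p$ weak$^*$ in $L^\infty(0,\infty)$; then $p$ is a sign function for $Y$. Let $Z$ be ${}^{(r,s)}Y$, ${}^{(r)}Y^R$ or ${}^{(r)}\wt Y^p$, as appropriate. Then $Z^n\todr Z$ in $\DD$, and $Z^n_\tau\todr Z_\tau$ for every $\tau\in(0,1]$.
\end{lemma}

\pf{Lemma \ref{forward}}
Passing to the limit in \eqref{sign} at continuity points, and using right continuity, shows that $p$ is a sign function for $Y$. We give the argument for one family $(q_n,p_n)$. For the positive family take $p_n=p=1$. For asymmetrical trimming, treat the two independent families together.

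Fix $v>0$. The family has a Poisson$(v)$ number of points in $[0,1]\times(0,v]$, and these are i.i.d.\ triples $(\tau_i,u_i,\xi_i^n)$. Their common law converges weakly to the corresponding law for $(q,p)$. Indeed, for bounded continuous $F$ we have $F(u,\pm q_n(u))\to F(u,\pm q(u))$ in $L^1(0,v)$, so
\[
\int_0^v\big[F(u,q_n(u))p_n(u)+F(u,-q_n(u))(1-p_n(u))\big]\rmd u
\]
converges to the same expression with $(q,p)$. In particular, the exponents \eqref{psiv} converge, and so $X^{n,[v]}\todr Y^{[v]}$ in $\DD$.

Let $C^{n,v}$ be the step path obtained by applying the trimmer, by rank, to these finitely many points alone. Define $C^v$ likewise for $Y$. The path is a $J_1$-continuous function of the triples wherever the ranks are distinct and the times are distinct points of $(0,1)$. This is because nearby configurations have the same orderings, and a piecewise linear time change matches their times. Hence $C^{n,v}\todr C^v$.

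The processes $X^{n,[v]}$ and $C^{n,v}$ are independent, and their limits a.s.\ have no common jump time. Addition is $J_1$-continuous at such pairs, so
\[
X^{n,[v]}+C^{n,v}\todr Y^{[v]}+C^v\quad\text{in }\DD.
\]
At any time, $Z^n$ differs from the left side only by the deletion of at most $r$ jumps of rank greater than $v$. Therefore
\[
\|Z^n-X^{n,[v]}-C^{n,v}\|\le rq_n(v),\qquad\|Z-Y^{[v]}-C^v\|\le rq(v).
\]
Now $\limsup_nq_n(v)\le q(v/2)\to0$ as $v\to\infty$. The approximation theorem \cite[Theorem 3.2]{Bill} gives $Z^n\todr Z$. Finally, $Z$ jumps only when $Y$ does. So it has no fixed discontinuities, and all its marginals are limits of those of $Z^n$. \halmos

The next lemma extends the tightness theorem of Fan \cite[Theorem 2.1]{FanN} to arbitrary sequences. The plan of proving tightness and then identifying subsequential limits goes back to Mori \cite{Mori}.

\begin{lemma}\label{tight}
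If $(Z^n_\tau)_n$ is tight for one $\tau\in(0,1]$, then $(X^n_1)_n$ is tight.
\end{lemma}

\pf{Lemma \ref{tight}}
Consider a family from which $k\ge1$ points are deleted, and denote its inverse tail by $q_n$. Fix $v>0$. Let $E_j$ be the event that this family has exactly $j$ points in $[0,1]\times(0,v]$, all at times up to $\tau$. Its probability is positive and does not depend on $n$.

Form $W^n$ from $X^n_\tau$ by removing all jumps of this family with rank at most $v$, and trimming the other family, if there is one, as usual. Then $W^n$ is independent of $E_k$, and $Z^n_\tau=W^n$ on $E_k$. So $(W^n)$ is tight. On $E_{k+1}$ exactly one of the points survives, so $|Z^n_\tau-W^n|\ge q_n(v)$. As $(Z^n_\tau-W^n)$ is tight, $\sup_nq_n(v)<\infty$.

This holds for every $v>0$. The largest modulus of a jump of the family in $[0,1]$ has the law of $q_n(\Gamma_1)$, with $\Gamma_1$ standard exponential, so it is tight. Hence $(X^n_\tau-Z^n_\tau)$ is tight, and so is $(X^n_\tau)$. Along any subsequence on which $X^n_\tau$ converges in distribution, the exponents converge, and hence $X^n_1$ converges too. \halmos

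\pf{Theorem \ref{main}}
(i) Assume (a). In the modulus case, every subsequence has a further subsequence along which $p_n$ converges weak$^*$. By (S), all the limits agree a.e.\ on $\{q>0\}$. So Lemma \ref{forward} gives (b) and (c), with the stated limit.

Assume (c). By Lemma \ref{tight}, every subsequence has a further subsequence along which (A) holds and, in the modulus case, $p_n$ converges weak$^*$. By Lemma \ref{forward}, the trimmed version of any such limit has, at each $\tau\in T$, the limit law in (c). By Theorem \ref{ident}(i), all these limits have the same L\'evy triplet, and in the modulus case the same sign function on $\{q>0\}$. This proves (a).

Finally, (b) implies convergence of $Z^n_\tau$ for all but countably many $\tau$ \cite[Section 13]{Bill}. So (c) holds for some rich set, and (a) follows.

(ii) By Lemma \ref{forward}, every weak$^*$ limit point of $(p_n)$ is a sign function for $Y$. When there are no opposite atoms, the sign function is unique on $\{q>0\}$.

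(iii) Fix $\eps>0$. In the lookback case, let $F_n$ be the event that $X^n$ has two equal jumps greater than $\eps$ in $[0,1]$. In the modulus case, let it be the event that $X^n$ has two jumps $x$ and $-x$ in $[0,1]$ with $x>\eps$. Then $\PP(F_n)$ is at most the $\Pi_n\otimes\Pi_n$-measure of the closed set $\{(x,x):x\ge\eps\}$, respectively $\{(x,-x):x\ge\eps\}$. This set is null for $\Pi_Y\otimes\Pi_Y$, so $\PP(F_n)\to0$ by the portmanteau theorem.

Off $F_n$, the deleted jumps of modulus greater than $\eps$ have the same sum under any two rules, at every time. So the two trimmed paths are within $2r\eps$ of each other. Since $\eps$ is arbitrary, the result follows from (i) and (ii). Asymmetrical trimming does not depend on the rule at all. \halmos

\pf{Theorem \ref{single}}
(i) By Lemma \ref{tight}, $(X_1^n)$ is tight. By Lemma \ref{forward}, any subsequential limit $Y'$ satisfies ${}^{(r,s)}Y_1'\eqdr{}^{(r,s)}Y_1$. Theorem \ref{ident}(ii) gives $Y'\eqdr Y$. So (A) holds, and Theorem \ref{main} applies.

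(ii) We first define finite measures $\Lambda_n$. For asymmetrical trimming, take two of the processes in Theorem \ref{nonid}(i), and call them $Y$ and $Y'$. Let $\Lambda_n$ be the restriction to $[-n,n]$ of $\Pi_Y$ for even $n$, and of $\Pi_{Y'}$ for odd $n$.

For modulus trimming, take $Y$ from Theorem \ref{nonid}(ii) and put $Y'=-Y$. Restrict $\Pi_Y$ to $[-n,n]$, and move each positive atom $j$ to $j+1/(2n)$. Let $\Lambda_n$ be this measure for even $n$, and its reflection for odd $n$. For even $n$, ordering by modulus now reproduces the preference in Theorem \ref{nonid}(ii).

In both cases the $\Lambda_n$ have bounded total mass, and $\Lambda_n$ lives on $\{1\le|x|\le n+1\}$. Let $J^n$ be compound Poisson with L\'evy measure $\Lambda_n$. Then $J^n_1$ converges in distribution to $Y_1$ along even $n$ and to $Y'_1$ along odd $n$. By Theorem \ref{nonid}, its trimmed version has the same nondegenerate limit along both.

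We now put these measures on widely separated scales, as in the classical construction of laws partially attracted to several limits. Take
\[
(t_n,b_n)=\big(n!,(n!)^3\big)\qquad\text{or}\qquad(t_n,b_n)=\big(1/n!,(n!)^{-3}\big),
\]
and set $\Pi=\sum_kt_k^{-1}\Lambda_k(\cdot/b_k)$. Then $\int(1\wedge|x|)\,\Pi(\rmd x)<\infty$. Let $X$ be the L\'evy process with this L\'evy measure that equals the sum of its jumps. The summands of $\Pi$, which we call blocks, occupy disjoint ranges of moduli. In the modulus case $\Pi$ has no opposite atoms, so tie-breaking plays no part.

The jumps of block $n$ in $[0,t_n]$, divided by $b_n$, have the law of the jumps of $J^n$ in $[0,1]$. The expected number of jumps in $[0,t_n]$ from blocks on larger scales is at most
\[
C\sum_{k:\,b_k>b_n}t_n/t_k=O(1/n).
\]
The expected sum of the moduli of the jumps from blocks on smaller scales, divided by $b_n$, is at most
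\[
C\sum_{k:\,b_k<b_n}(k+1)\frac{t_nb_k}{t_kb_n}=O(1/n).
\]
So $X_{t_n}/b_n$ and $Z_{t_n}/b_n$ differ from the untrimmed and trimmed sums of block $n$, divided by $b_n$, by terms tending to $0$ in probability. Thus $Z_{t_n}/b_n$ converges, while $X_{t_n}/b_n$ has the two subsequential limits $Y_1$ and $Y_1'$.

Suppose $(X_{t_n}-a_n)/c_n$ had a nondegenerate limit. By convergence of types, $Y_1'\eqdr aY_1+b$ for some $a>0$ and real $b$. Both L\'evy measures have smallest positive atom $1$, so $a=1$ and $\Pi_Y=\Pi_{Y'}$. This is a contradiction.

For random walks, take $t_n=n!$, so that $\Pi$ has finite mass $M$. Use $\lfloor Mt_n\rfloor$ i.i.d.\ terms with law $\Pi/M$. The two expectation bounds still hold. The number of terms from block $n$ is binomial, and its total variation distance from the Poisson law with mean $\Lambda_n(\mathbb R)$ tends to $0$. With probability tending to $1$ there are at least $r$ positive and $s$ negative terms, so deleting order statistics agrees with our definition of trimming. The rest of the argument is unchanged. \halmos

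\section{An Application to Reinsurance}\label{s6}

Let $X_t$ be the claims less the premiums of an insurer up to time $t$. Under the largest claims treaty considered in BIM, the insurer retains ${}^{(r,0)}X_t$. With initial capital $u$, ruin occurs at
\[
\varrho(u)=\inf\{t>0:{}^{(r,0)}X_t>u\}.
\]
Suppose only that $X_{t_n}/b_n\todr Y_1$ along some sequence $t_n\to\infty$. The supremum is a $J_1$-continuous functional, so Theorem \ref{main} gives
\[
\lim_{n\to\infty}\PP\big(\varrho(ub_n)>t_n\big)=\PP\Big(\sup_{0\le\tau\le1}{}^{(r,0)}Y_\tau\le u\Big)
\]
at every continuity point $u>0$ of the right side.

For example, let $0<\alpha<1$, let claims of size $2^{k/\alpha}$ arrive at rate $2^{-k}$ for $k\ge1$, and let premiums be paid at a constant rate. This process is attracted to no stable law. However, with $t_n=2^n$ and $b_n=2^{n/\alpha}$, condition (A) holds. The limit $Y$ is the driftless subordinator with L\'evy measure $\sum_{k\in\mathbb Z}2^{-k}\delta_{2^{k/\alpha}}$. Its largest jumps are tied with positive probability. Theorem \ref{main} nevertheless gives the ruin asymptotics above, and their analogue for lookback trimming.

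\end{document}
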